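\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Kb}{\overline{\mathcal{K}}{}_o^n}
\newcommand{\g}{\gamma_n}
\newcommand{\Sg}{S_{\gamma_n}}
\newcommand{\Sp}{S_{p,\gamma_n}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Solutions to the $L_p$ Gaussian Minkowski problem]{Existence and number of solutions to the $L_p$ Gaussian Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A40, 52A39, 35J96.}
\keywords{Gaussian volume, $L_p$ Gaussian Minkowski problem, Gaussian log-Minkowski problem, critical mass, multiplicity of solutions.}

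\begin{abstract}
For every $p\ne1$ and every finite measure $\mu$ on the sphere that is not concentrated on a closed hemisphere, we describe the multiples $t\mu$ for which the $L_p$ Gaussian Minkowski problem is solvable. No symmetry and no normalizing factor are needed. For $p<n$, including the logarithmic case, the problem is solvable exactly up to a critical value of $t$, and it has at least two solutions below that value. For $p\ge n$ the solution is unique. For $1<p<n$, all measures of small mass have exactly two solutions if and only if $p\ge n-1$. When $1<p<n-1$ this count remains valid for even measures, but smooth data of any prescribed mass can have arbitrarily many solutions. For $p<1$ there can be infinitely many.
\end{abstract}

\maketitle

\section{\bf Introduction}

A Minkowski problem asks which measures on the unit sphere arise from convex bodies by a given geometric construction, and from how many bodies. For the surface area measure the answer goes back to Minkowski and Aleksandrov; see \cite{Sch}. Lutwak \cite{Lut} introduced the $L_p$ version, which is settled for $p>1$ \cite{CW,HLYZ}. For $p<1$ it is much less well understood, and already the even logarithmic problem has obstructions coming from subspace concentration \cite{BLYZ}.

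Huang, Xi and Zhao \cite{HXZ} replaced the volume by the Gaussian volume, and Liu \cite{Liu} formulated the corresponding $L_p$ problem. Let $n\ge2$, let $\Ko$ be the set of convex bodies in $\R^n$ with the origin $o$ in their interiors, and put
\[
\varphi_n(x)=(2\pi)^{-n/2}e^{-|x|^2/2},\qquad \g(K)=\int_K\varphi_n(x)\,dx .
\]
The Gaussian surface area measure and the $L_p$ Gaussian surface area measure of $K\in\Ko$ are
\[
\Sg(K,\eta)=\int_{\nu_K^{-1}(\eta)}\varphi_n\,d\Hm,\qquad d\Sp(K,\cdot)=h_K^{1-p}\,d\Sg(K,\cdot).
\]
Here $h_K$ is the support function, and $\nu_K^{-1}(\eta)$ is the set of boundary points having an outer unit normal in the Borel set $\eta\subset\Sn$.

\medskip
\noindent{\bf The $L_p$ Gaussian Minkowski problem.} Characterize the measures $\mu$ of the form $\Sp(K,\cdot)$, and decide how many bodies $K$ give the same $\mu$.
\medskip

If $\mu$ has a density $f$, the problem is the Monge--Amp\`ere equation
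\begin{equation}\label{MA}
(2\pi)^{-n/2}h^{1-p}e^{-(|\nabla h|^2+h^2)/2}\det(\nabla^2h+hI)=f\quad\text{on }\Sn .
\end{equation}
We call a finite Borel measure on $\Sn$ \emph{admissible} if it is not concentrated on a closed hemisphere, and we write $|\mu|=\mu(\Sn)$. The measure $\Sp(K,\cdot)$ is admissible for every $K\in\Ko$. Extending results of \cite{HXZ,Liu,FLX}, Feng, Hu and Xu proved the following.

\begin{thmA}[\cite{FHX}]
Let $\mu$ be admissible.
\begin{enumerate}
\item[(i)] If $p\le0$ and $\mu$ is even, then some multiple of $\mu$ equals $\Sp(K,\cdot)$ for an origin-symmetric $K$ with $\g(K)=1/2$.
\item[(ii)] If $p\ge1$ and $|\mu|<(n/2)^{1-p}(2\pi)^{-p/2}$, then $\mu=\Sp(K,\cdot)$ for some $K$ with $\g(K)>1/2$.
\item[(iii)] If $p>n$ and $f$ is smooth and positive, then \eqref{MA} has a unique smooth solution.
\end{enumerate}
\end{thmA}

Sheng and Xue \cite{SX} treated smooth data by a curvature flow, and Hu \cite{Hu} studied even logarithmic problems. Langharst, Liu and Tang \cite{LLT} removed the symmetry from normalized existence results for $p\le0$, with a subspace concentration hypothesis when $p=0$. They also proved existence for measures when $p>n$, and under a mass bound when $p=n$. For $p<n$, these results either contain an uncontrolled constant factor or give only sufficient conditions.

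Our first objective is the exact range of solvability. Since the problem is not homogeneous, we fix an admissible $\mu$ and consider all its multiples $t\mu$, $t>0$. As in the Euclidean theory \cite{CW,HLYZ}, bodies with the origin on the boundary have to be allowed. Let $\Kb$ be the set of convex bodies containing $o$. We call $K\in\Kb$ a \emph{solution for $t\mu$} if
\begin{equation}\label{P}
\begin{cases}
h_K^{1-p}\,d\Sg(K,\cdot)=t\,d\mu, & p\le1,\\
d\Sg(K,\cdot)=t\,h_K^{p-1}\,d\mu, & p>1 .
\end{cases}
\end{equation}
A solution is \emph{proper} if $K\in\Ko$. In that case \eqref{P} reads $\Sp(K,\cdot)=t\mu$. A measure is \emph{discrete} if its support is finite, and $B$ denotes the unit ball.

\begin{theorem}\label{T1}
Let $p<1$ and let $\mu$ be admissible. There is $t^*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] For $t>t^*$ there is no solution for $t\mu$. For $0<t\le t^*$ there is a largest proper solution, and it contains $r_0B$, where $r_0>0$ depends only on $n$ and $p$.
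\item[(ii)] For $0<t<t^*$ there is a second solution. It can be chosen proper if $\mu$ is discrete. Both solutions can be chosen origin-symmetric if $\mu$ is even.
\item[(iii)] We have $c_p\le t^*|\mu|\le C(n,p)$, where $c_p=(2\pi)^{-1/2}\big(\frac{1-p}{e}\big)^{(1-p)/2}$. The constant $c_p$ is best possible.
\end{enumerate}
\end{theorem}

Thus, for $p<1$, a measure $\mu$ equals $\Sp(K,\cdot)$ for some $K\in\Ko$ exactly when it is admissible and $t^*\ge1$. This covers the Gaussian log-Minkowski problem for arbitrary measures, with no subspace concentration hypothesis. The number $t^*$ is the largest $t$ such that $t\mu\le\Sp(L,\cdot)$ for some $L\in\Ko$. For discrete $\mu$, its logarithm is the maximum of an explicit concave function; see \eqref{prog}.

For $p>1$ the critical value is controlled by the convex body
\begin{equation}\label{Q}
Q=\Big\{x\in\R^n:\int_{\Sn}\langle x,v\rangle_+^p\,d\mu(v)\le1\Big\},
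\end{equation}
a polar asymmetric $L_p$ projection body in the sense of \cite{HS}.

\begin{theorem}\label{T2}
Let $p>1$ and let $\mu$ be admissible.
\begin{enumerate}
\item[(i)] If $p<n$, there is $t^*\in(0,\infty)$ such that a solution for $t\mu$ exists if and only if $t\le t^*$, and at least two exist if $t<t^*$. Up to factors depending only on $n$, the number $t^*$ equals $\sup_{r>0}r^{-p}\g(rQ)$. All solutions are proper if $\mu$ is even or discrete.
\item[(ii)] If $p\ge n$, there is at most one solution for $t\mu$, and it is proper. For $p>n$ it exists for every $t$. For $p=n$ it exists if and only if
\[
t<\frac{n}{(2\pi)^{n/2}}\,\sup_{K\in\Kb}\frac{V(K)}{\int_{\Sn}h_K^n\,d\mu},
\]
where $V$ denotes the volume.
\end{enumerate}
\end{theorem}

Existence for $p>n$ is due to \cite{FHX,LLT} and is included for completeness.

The second objective is to count solutions. For $p\ge1$ there is at most one solution of Gaussian volume at least $1/2$ \cite{HXZ,Liu}. Chen, Hu, Liu and Zhao \cite{CHLZ} found solutions of small volume in the plane. With the help of a uniqueness theorem of Ivaki and Milman \cite{IM}, this was extended to all dimensions.

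\begin{thmB}[\cite{Tang,LLT}]
Let $1\le p<n$. For an even admissible measure of sufficiently small mass there are at least two origin-symmetric solutions.
\end{thmB}

For $p<n$ and a small constant $f$, exactly two centered balls solve \eqref{MA}. One may therefore expect exactly two solutions for all data of small mass. The next theorem shows that for $p>1$ this is decided by the exponent $n-1$.

\begin{theorem}\label{T3}
Let $1<p<n$.
\begin{enumerate}
\item[(i)] There is $c=c(n,p)>0$ with the following property. If $p\ge n-1$ or if $\mu$ is even, then every admissible $\mu$ with $|\mu|<c$ has exactly two solutions.
\item[(ii)] If $p<n-1$, then for every $m>0$ and every integer $N$ there is a smooth positive $f$ with $\int_{\Sn}f=m$ such that \eqref{MA} has at least $N$ smooth positive solutions, with pairwise different Gaussian volumes.
\end{enumerate}
\end{theorem}

Part (ii) contrasts with the Euclidean $L_p$ Minkowski problem, whose solution is unique in this range of $p$. Below $p=1$ the number of solutions need not even be finite.

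\begin{theorem}\label{T4}
For every $p<1$ there is an admissible $\mu$ such that $t\mu$ has infinitely many proper solutions for each $0<t\le1$.
\end{theorem}

The scheme behind Theorem \ref{T1} consists of supersolutions, an extremal parameter, and a second solution found by degree theory. It is modelled on the theory of convex nonlinear eigenvalue problems \cite{Am,CR}. Here the required convexity comes from Pr\'ekopa's theorem applied to single facets. For $p>1$ we show that the solutions for all $t$ lie on one curve, along which $t$ is comparable to $r^{-p}\g(rQ)$. This function oscillates when $Q$ looks alternately like a cone and a cylinder at successive scales, which gives Theorem \ref{T3}(ii). For even data of small mass, the Aleksandrov--Fenchel inequality, applied in thin sections of the body, rules out the oscillation.

Three questions are not settled here. For $p=1$ we prove only Theorem \ref{dom}. We do not know whether even data can have more than two solutions when $1<p<n$ and the mass is not small. Finally, for $1<p<n$ and general $\mu$, Theorem \ref{dom} shows that the values of $t$ admitting a proper solution form an interval, but we do not identify its right endpoint.

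Section 2 collects the background. Section 3 constructs largest solutions. Theorems \ref{T2} and \ref{T1} are proved in Sections 4 and 5, and Theorems \ref{T3} and \ref{T4} in Sections 6 and 7.

\section{\bf Preliminaries}

Our reference for convex geometry is \cite{Sch}. Convex bodies have non-empty interior, and they converge in the Hausdorff metric. We write $\varphi=\varphi_1$ and $\Phi(a)=\int_{-\infty}^a\varphi$, and $\omega_n=V(B)$. The surface area measure of $K$ is $S(K,\cdot)$. The measure $\Sg(K,\cdot)$ is defined for every convex body, and it has the same null sets as $S(K,\cdot)$.

The measure $S(K,\cdot)$ is weakly continuous on compact convex sets, and $\Sg(K,\cdot)$ is weakly continuous on convex bodies. Both facts follow from the weak continuity of support measures \cite[Section 4.2]{Sch}.

For a continuous function $f$ on $\Sn$, let $[f]=\{x:\langle x,v\rangle\le f(v)\text{ for all }v\in\Sn\}$. For every convex body $K$ and every continuous $g$,
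\begin{equation}\label{var}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\g([h_K+\varepsilon g])=\int g\,d\Sg(K,\cdot).
\end{equation}
For $K\in\Ko$ this is proved in \cite{HXZ}, and in \cite{KL} for every measure with continuous density. The general case follows by translating the body and the density.

We shall use two elementary comparison facts for convex bodies $K$ and $L$:
\begin{gather}
L\subset K\ \Longrightarrow\ \Sg(L,\cdot)\le\Sg(K,\cdot)\ \text{ on }\{h_L=h_K\},\label{touch}\\
h_L\le h_K\ \ S(K,\cdot)\text{-a.e.}\ \Longrightarrow\ L\subset K.\label{supp}
\end{gather}
In \eqref{touch}, the face of $L$ with normal $v$ lies in the face of $K$ with normal $v$. Statement \eqref{supp} holds because $K$ is the intersection of its supporting halfspaces with normals in the support of $S(K,\cdot)$. In particular, $K$ is a polytope if $S(K,\cdot)$ is discrete.

The divergence theorem and a change of variables give
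\begin{gather}
\int h_K\,d\Sg(K,\cdot)=\int_K(n-|x|^2)\,d\g\le n\g(K),\label{div}\\
\Sg(\lambda K,\eta)=\lambda^{n-1}\int_{\nu_K^{-1}(\eta)}\varphi_n(\lambda x)\,d\Hm(x).\label{scale}
\end{gather}
Also, $\Hm(\partial K\cap RB)\le n\omega_nR^{n-1}$ by the monotonicity of surface area.

Three classical inequalities are needed. By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are log-concave; hence $\log\g$ is concave under Minkowski combinations. By Ehrhard's inequality \cite{Ehr}, $\Phi^{-1}\circ\g$ is concave under Minkowski combinations of convex bodies. The Gaussian isoperimetric inequality \cite{Bor} states that $\Sg(K,\Sn)\ge\varphi(\Phi^{-1}(\g(K)))$.

A proper solution is smooth if $\mu$ has a smooth positive density. This follows from Caffarelli's theory \cite{Caf1,Caf2} and Schauder estimates; see \cite[Theorem 3.1]{FHX}.

\begin{lemma}\label{bound}
Let $p\in\R$ and let $\mu$ be admissible. There is $R$ such that $K\subset RB$ whenever $K\in\Ko$ and $\Sp(K,\cdot)\ge\mu'$ for some $\mu'$ sufficiently close to $\mu$ in the weak topology.
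\end{lemma}

\begin{proof}
The function $u\mapsto\int\langle u,v\rangle_+\,d\mu(v)$ is positive on $\Sn$, and it varies uniformly under weak convergence of $\mu$. Hence there is $\delta>0$ such that each cap $\eta_u=\{v:\langle u,v\rangle>\delta\}$ has $\mu'(\eta_u)\ge\delta$ for all $\mu'$ near $\mu$. Let $\rho u$, with $|u|=1$, be a point of $K$ farthest from $o$. Then $\delta\rho\le h_K\le\rho$ on $\eta_u$, and $|x|\ge\delta\rho$ on $\nu_K^{-1}(\eta_u)$. Therefore
\[
\delta\le\Sp(K,\eta_u)\le C(n,p,\delta)\,\rho^{n-p}e^{-\delta^2\rho^2/2},
\]
which bounds $\rho$.
\end{proof}

\section{\bf Existence of largest solutions}

In this section $p$ is any real number. Let $\phi(s)=s^p/p$ for $p\ne0$ and $\phi(s)=\log s$ for $p=0$, and define
\[
F_t(K)=\g(K)-t\int\phi(h_K)\,d\mu .
\]
A body $L\in\Ko$ is a \emph{supersolution} for $t\mu$ if $\Sp(L,\cdot)\ge t\mu$.

\begin{theorem}\label{dom}
Let $\mu$ be admissible, and suppose that $t\mu$ has a supersolution. Then there is a supersolution $K$ that contains all the others. It satisfies $\Sp(K,\cdot)=t\mu$, and
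\begin{equation}\label{outer}
F_t(M)\le F_t(K)\quad\text{for every convex body }M\supset K.
\end{equation}
If $\mu$ is even, then $K$ is origin-symmetric.
\end{theorem}

\begin{proof}
Let $L_1,L_2$ be supersolutions and $L=\conv(L_1\cup L_2)$. The two sets $\{h_L=h_{L_i}\}$ cover $\Sn$, so $L$ is a supersolution by \eqref{touch}. We can therefore choose an increasing sequence of supersolutions whose Gaussian volumes tend to the supremum over all supersolutions. By Lemma \ref{bound} and weak continuity, it converges to a supersolution $K$. For any supersolution $L$, the body $\conv(K\cup L)$ has Gaussian volume at most $\g(K)$, so $L\subset K$. If $\mu$ is even, we may take $L=-K$.

Fix any $R$ with $K\subset\operatorname{int}RB$, and let $M$ maximize $F_t$ among the convex bodies with $K\subset M\subset RB$. We claim that $M$ is a supersolution. On $\{h_M=h_K\}$ the required inequality follows from \eqref{touch}. Let $g\ge0$ be continuous with compact support in the open set $\{h_M>h_K\}$. For small $\varepsilon>0$, the body $M_\varepsilon=[h_M-\varepsilon g]$ lies between $K$ and $M$. Hence
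\[
F_t(M)\ge F_t(M_\varepsilon)\ge\g(M_\varepsilon)-t\int\phi(h_M-\varepsilon g)\,d\mu .
\]
By \eqref{var} we get $\int g\,d\Sg(M,\cdot)\ge t\int g\,h_M^{p-1}\,d\mu$, and the claim follows.

Thus $M=K$. Since $R$ was arbitrary, \eqref{outer} holds. Applying \eqref{outer} to $[h_K+\varepsilon g]$ with continuous $g\ge0$ gives, in the same way, $\Sp(K,\cdot)\le t\mu$.
\end{proof}

\section{\bf Existence and uniqueness of solutions for $p>1$}

Let $p>1$ and let $\mu$ be admissible. Then the set $Q$ in \eqref{Q} belongs to $\Ko$. For $K\in\Kb$ and $\tau>0$, put
\[
I(K)=\int h_K^p\,d\mu,\qquad J_\tau(K)=\log\g(K)-\frac{\tau}{p}I(K).
\]
Since $\langle x,v\rangle_+\le h_K(v)$ for $x\in K$, we have $K\subset I(K)^{1/p}Q$.

\subsection{The curve of solutions}

\begin{lemma}\label{curve}
The functional $J_\tau$ has a unique maximizer $K_\tau$ in $\Kb$. It is the only $K\in\Kb$ satisfying
\begin{equation}\label{EL}
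d\Sg(K,\cdot)=\tau\g(K)\,h_K^{p-1}\,d\mu .
\end{equation}
It depends continuously on $(\tau,\mu)$, with the weak topology on admissible measures. It is origin-symmetric if $\mu$ is even, and it belongs to $\Ko$ if $\mu$ is discrete or $p\ge n$.
\end{lemma}

\begin{proof}
Along a maximizing sequence, $I$ is bounded above and $\g$ is bounded away from $0$. So a maximizer $K\in\Kb$ exists by Blaschke's selection theorem. Let $g$ be continuous. For small $|\varepsilon|$, the body $[(h_K+\varepsilon g)_+]$ belongs to $\Kb$ and contains $[h_K+\varepsilon g]$. Hence
\[
\log\g([h_K+\varepsilon g])-\frac\tau p\int(h_K+\varepsilon g)_+^p\,d\mu\le J_\tau(K),
\]
with equality at $\varepsilon=0$. Differentiation gives \eqref{EL}.

For any $K,L\in\Kb$, the function $J_\tau$ is concave on the Minkowski segment from $K$ to $L$. By \eqref{var},
\begin{equation}\label{tangent}
J_\tau(L)-J_\tau(K)\le\int(h_L-h_K)\Big(\frac{d\Sg(K,\cdot)}{\g(K)}-\tau h_K^{p-1}\,d\mu\Big).
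\end{equation}
The inequality is strict unless $h_K=h_L$ $\mu$-a.e., because $s^p$ is strictly convex. So every solution of \eqref{EL} is a maximizer, and two solutions have the same support function $\mu$-a.e. Their surface area measures are absolutely continuous with respect to $\mu$, so they coincide by \eqref{supp}.

The compactness argument above is uniform along a convergent sequence $(\tau_j,\mu_j)$ with admissible limit, and every limit of maximizers is a maximizer. Continuity now follows from uniqueness, and so does the symmetry for even $\mu$.

If $\mu$ is discrete, $K_\tau$ is a polytope. By \eqref{EL} its support function is positive at each facet normal, so $K_\tau\in\Ko$.

Finally let $p\ge n$ and $K=K_\tau$. By \eqref{EL}, the set $\{h_K=0\}$ is $\Sg(K,\cdot)$-null and $\int h_K^{1-p}\,d\Sg(K,\cdot)<\infty$. Since $h_K(\nu_K(x))\le|x|$, it follows that $\int_{\partial K}|x|^{1-p}\,d\Hm<\infty$. As $\partial K$ is locally a Lipschitz graph and $p-1\ge n-1$, this excludes $o\in\partial K$.
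\end{proof}

Define the positive continuous function
\[
T(\tau)=\tau\g(K_\tau).
\]
By Lemma \ref{curve}, \emph{the solutions for $t\mu$ are exactly the bodies $K_\tau$ with $T(\tau)=t$}. Different roots $\tau$ give different Gaussian volumes $t/\tau$.

From \eqref{div} and \eqref{EL} we obtain
\begin{equation}\label{small}
\tau I(K_\tau)=n-\frac1{\g(K_\tau)}\int_{K_\tau}|x|^2\,d\g\le n,\qquad K_\tau\subset(n/\tau)^{1/p}Q .
\end{equation}
Comparing $K_\tau$ with a ball gives
\begin{equation}\label{large}
\log\g(K_\tau)\ge J_\tau(K_\tau)\ge\log\g(RB)-\frac\tau pR^p|\mu|\quad\text{for all }R>0.
\end{equation}
Thus $\g(K_\tau)\to1$ as $\tau\to0$, while $K_\tau$ shrinks to $o$ as $\tau\to\infty$.

\begin{lemma}\label{compare}
There are $c_n,C_n>0$, depending only on $n$, such that
\[
c_n\,r^{-p}\g(rQ)\le T(r^{-p})\le C_n\,r^{-p}\g(rQ)\quad\text{for all }r>0 .
\]
\end{lemma}

\begin{proof}
Let $\tau=r^{-p}$. Since $\g(\lambda M)\le\lambda^n\g(M)$ for $\lambda\ge1$, the upper bound follows from \eqref{small}.

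For the lower bound put $M=rQ\cap B$. Since $rQ\cap jB\subset jM$ for $j\ge1$,
\[
\g(rQ)\le\sum_{j\ge1}e^{-(j-1)^2/2}j^n\,V(M).
\]
Choose $x_1,\dots,x_n\in M$ maximizing $|\det(x_1,\dots,x_n)|$, and let $\Delta=\conv\{o,x_1,\dots,x_n\}$. By Cramer's rule $M\subset\sum_i[-x_i,x_i]$, so $V(M)\le2^nn!\,V(\Delta)$. As $\Delta\subset B$, we get $\g(\Delta)\ge c(n)\g(rQ)$. Moreover,
\[
I(\Delta)\le\sum_{i=1}^n\int\langle x_i,v\rangle_+^p\,d\mu(v)\le nr^p .
\]
Therefore $\log\g(K_\tau)\ge J_\tau(\Delta)\ge\log\g(\Delta)-n$.
\end{proof}

\subsection{The proof of case $1<p<n$}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Since $T(\tau)\le\tau$, we have $T\to0$ as $\tau\to0$. By Lemma \ref{compare}, $T(\tau)\le C_nV(Q)\tau^{1-n/p}\to0$ as $\tau\to\infty$. Put $t^*=\max T$. The equation $T(\tau)=t$ has no root for $t>t^*$, at least one for $t=t^*$, and at least two for $t<t^*$. The remaining assertions are contained in Lemmas \ref{curve} and \ref{compare}.
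\end{proof}

\subsection{The proof of case $p\ge n$}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
All solutions are proper by Lemma \ref{curve}, and again $T\to0$ as $\tau\to0$. If $p>n$, then $T\to\infty$ as $\tau\to\infty$ by Lemma \ref{compare}. So every $t>0$ is attained.

Let $p=n$, and denote by $\Lambda$ the bound in the statement. It is finite because $V(K)\le I(K)V(Q)$. A solution $K$ for $t\mu$ satisfies $tI(K)<n(2\pi)^{-n/2}V(K)$ by \eqref{div}, so $t<\Lambda$. Conversely, let $M\in\Kb$ with $I(M)=1$, and put $M_\tau=(n/\tau)^{1/n}M$. By \eqref{small}, $\tau I(K_\tau)\to n$ as $\tau\to\infty$, while $\tau I(M_\tau)=n$. The inequality $J_\tau(K_\tau)\ge J_\tau(M_\tau)$ then gives
\[
\liminf_{\tau\to\infty}T(\tau)\ge\lim_{\tau\to\infty}\tau\g(M_\tau)=n(2\pi)^{-n/2}V(M).
\]
Hence every $t\in(0,\Lambda)$ is attained.

For uniqueness, let $K$ and $L$ be solutions for $t\mu$, and suppose that $K\not\subset L$. Let $\lambda_0\in(0,1)$ be the largest $\lambda$ with $\lambda K\subset L$, and choose $r>0$ with $rB\subset K$. By \eqref{scale}, there is $\delta>0$ such that
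\[
\Sp(\lambda K,\cdot)\ge\lambda^{n-p}e^{(1-\lambda^2)r^2/2}\,t\mu\ge(1+\delta)t\mu
\quad\text{for }\lambda_0<\lambda\le\tfrac{1+\lambda_0}2 .
\]
Let $M=\conv(L\cup\lambda K)$ and $U=\{h_M>h_L\}$. On $U$ we have $h_M=h_{\lambda K}$, so \eqref{touch} gives $\Sp(M,\cdot)\ge(1+\delta)t\mu$ there. Now $L=K_\tau$ with $\tau=t/\g(L)$. By \eqref{tangent},
\[
0\le J_\tau(L)-J_\tau(M)\le-t\Big(\frac{1+\delta}{\g(M)}-\frac1{\g(L)}\Big)\int_U(h_M-h_L)h_M^{p-1}\,d\mu .
\]
The term in parentheses is positive for $\lambda$ close to $\lambda_0$, so $\mu(U)=0$. Then $M\subset L$ by \eqref{supp}, contrary to the choice of $\lambda_0$. Thus $K\subset L$, and by symmetry $K=L$.
\end{proof}

\section{\bf Existence of solutions for $p<1$}

Let $p<1$ and let $\mu$ be admissible. Define
\[
t^*=\sup\{t>0:\ t\mu\text{ has a supersolution}\}.
\]

\subsection{The critical value}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
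If $L$ is a supersolution for $t\mu$, then
\[
t|\mu|\le\int_{\partial L}|x|^{1-p}\varphi_n\,d\Hm\le n\omega_n\sum_{j\ge1}j^{n-p}e^{-(j-1)^2/2}.
\]
This is the upper bound.

For the lower bound let $q>1$ and $r=\sqrt{1-p}$. Section 4, applied with exponent $q$, gives a body $K$ with $\g(K)=\Phi(r)$ and $d\Sg(K,\cdot)=s\,h_K^{q-1}d\mu$ for some $s>0$. Since $\g(K)\le\Phi(h_K(v))$ for all $v$, we have $h_K\ge r$. The isoperimetric inequality, H\"older's inequality and \eqref{div} yield
\[
\varphi(r)\le\Sg(K,\Sn)\le(s|\mu|)^{1/q}\,n^{1-1/q}.
\]
Since $\Sp(K,\cdot)\ge r^{q-p}s\mu$, we get $t^*|\mu|\ge r^{q-p}\varphi(r)^qn^{1-q}$. Letting $q\to1$ gives $t^*|\mu|\ge r^{1-p}\varphi(r)=c_p$.

Every atom of $\Sp(L,\cdot)$ has mass at most $\max_{a>0}a^{1-p}\varphi(a)=c_p$. So measures having almost all their mass at one point show that $c_p$ is best possible.
\end{proof}

To reach $t=t^*$ we must keep the origin away from the boundary. The function $a\Phi(a)/\varphi(a)$ increases from $0$ to $\infty$ on $(0,\infty)$. Let $r_0$ be the point where it equals $(1-p)/n$.

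\begin{lemma}\label{inradius}
The largest solution $K$ given by Theorem \ref{dom} contains $r_0B$.
\end{lemma}

\begin{proof}
Fix $e\in\Sn$, and put $a=h_K(e)$ and $w(v)=\langle e,v\rangle_+$. Let $D$ be the projection of $K$ onto $e^\perp$, and let $u(y)=\max\{s:y+se\in K\}$ for $y\in D$. Then $u\le a$, and
\[
A:=\int w\,d\Sg(K,\cdot)=\int_D\varphi(u)\,d\gamma_{n-1}.
\]
The body $K_\varepsilon=K+[o,\varepsilon e]$ has support function $h_K+\varepsilon w$, and
\[
\g(K_\varepsilon)-\g(K)=\int_D\big(\Phi(u+\varepsilon)-\Phi(u)\big)\,d\gamma_{n-1}\ge\varepsilon A-\frac{\varepsilon^2}2aA+O(\varepsilon^3).
\]
Since $t\,d\mu=h_K^{1-p}d\Sg(K,\cdot)$, we also have
\[
t\int\big(\phi(h_{K_\varepsilon})-\phi(h_K)\big)\,d\mu=\varepsilon A-\frac{\varepsilon^2}2(1-p)\int\frac{w^2}{h_K}\,d\Sg(K,\cdot)+O(\varepsilon^3).
\]
Thus \eqref{outer} implies $(1-p)\int w^2h_K^{-1}\,d\Sg(K,\cdot)\le aA$. The Cauchy--Schwarz inequality and \eqref{div} now give
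\[
(1-p)A\le n\,a\,\g(K).
\]
On the other hand, $\varphi/\Phi$ is decreasing, so
\[
A\ge\frac{\varphi(a)}{\Phi(a)}\int_D\Phi(u)\,d\gamma_{n-1}\ge\frac{\varphi(a)}{\Phi(a)}\,\g(K).
\]
Hence $a\ge r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
For $t<t^*$, let $K^t$ be the largest solution from Theorem \ref{dom}. These bodies decrease as $t$ increases, and they contain $r_0B$. As $t\uparrow t^*$ they therefore converge to a proper solution for $t^*\mu$. So Theorem \ref{dom} and Lemma \ref{inradius} apply at $t^*$ as well, and we denote the largest solution there by $K^{t^*}$.

Now let $K\subset RB$ be any solution for $t\mu$, proper or not. The nearest point map onto $K$ is $1$-Lipschitz. It sends $\nu_{K+\varepsilon B}^{-1}(\eta)$ onto $\nu_K^{-1}(\eta)$, and it moves these points by $\varepsilon$. As $h_{K+\varepsilon B}\ge h_K$, it follows that
\[
\Sp(K+\varepsilon B,\cdot)\ge e^{-\varepsilon R-\varepsilon^2/2}\,t\mu .
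\]
Letting $\varepsilon\to0$ gives $t\le t^*$.
\end{proof}

\subsection{The second solution}

Let $v_1,\dots,v_N$ be distinct unit vectors not contained in a closed hemisphere. For $h\in(0,\infty)^N$ define
\begin{gather*}
P(h)=\{x:\langle x,v_i\rangle\le h_i,\ 1\le i\le N\},\\
\Psi_i(h)=h_i^{1-p}\int_{P(h)\cap\{\langle x,v_i\rangle=h_i\}}\varphi_n\,d\Hm .
\end{gather*}
Then $\Sp(P(h),\cdot)=\sum_i\Psi_i(h)\delta_{v_i}$, and $h_i=h_{P(h)}(v_i)$ whenever $\Psi_i(h)>0$. We can write
\[
\Psi_i(h)=h_i^{1-p}\varphi(h_i)\,\gamma_{n-1}\big(\{y\in v_i^\perp:\langle y+h_iv_i,v_k\rangle\le h_k\text{ for all }k\ne i\}\big).
\]
This formula shows that $\Psi_i$ has the following properties.
\begin{enumerate}
\item[(a)] It is continuous, and it is non-decreasing in $h_k$ for each $k\ne i$.
\item[(b)] It is log-concave in $h$, by Pr\'ekopa's theorem and because $p<1$.
\item[(c)] It is at most $h_i^{1-p}\varphi(h_i)$, which tends to $0$ as $h_i\to0$ and as $h_i\to\infty$.
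\end{enumerate}
In particular, for $\mu=\sum_i\mu_i\delta_{v_i}$ the critical value solves a concave maximization problem:
\begin{equation}\label{prog}
\log t^*=\max_{h\in(0,\infty)^N}\ \min_i\ \log\frac{\Psi_i(h)}{\mu_i}.
\end{equation}
Inequalities between vectors are understood coordinatewise.

\begin{lemma}\label{second}
Let $P\in\Ko$ be a polytope and let $0<\theta<1$. There is a polytope $P'\in\Ko$ with $\Sp(P',\cdot)=\theta\Sp(P,\cdot)$ and $P\not\subset P'$. If $P$ is origin-symmetric, then $P'$ can be chosen origin-symmetric.
\end{lemma}

\begin{proof}
Write $P=P(h^0)$, where the $v_i$ are the facet normals of $P$, and put $b=\Psi(h^0)>0$. Let
\[
U=\{h\ge h^0:\ 0<\Psi(h)<b\}.
\]
If $h\ge h^0$ and $h_i=h_i^0$, then $\Psi_i(h)\ge b_i$ by (a). Hence $h>h^0$ on $U$, and $U$ is open.

We claim that $\Psi$ is injective on $U$. Suppose that $h,h'\in U$ and $\Psi(h)=\Psi(h')$. Let $\lambda$ be the largest number in $[0,1]$ such that $h^\lambda=(1-\lambda)h^0+\lambda h'\le h$. If $\lambda<1$, then $h_i^\lambda=h_i$ for some $i$. By (a) and (b),
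\[
\Psi_i(h)\ge\Psi_i(h^\lambda)\ge b_i^{1-\lambda}\Psi_i(h')^\lambda>\Psi_i(h'),
\]
a contradiction. Thus $h'\le h$, and by symmetry $h=h'$.

Theorem \ref{dom} provides $h^1\in U$ with $\Psi(h^1)=\theta b$. By (c), there is an open box $\Omega$, relatively compact in $(0,\infty)^N$, that contains every $h$ with $\Psi(h)\ge\theta b$. The Brouwer degree $\deg(\Psi,\Omega,sb)$ is therefore constant for $s\ge\theta$. It is zero, because $\Psi$ is bounded. But a continuous injective map has local degree $\pm1$; see \cite[Chapter 3]{Llo}. So there is $h^2\ne h^1$ with $\Psi(h^2)=\theta b$. Since $h^2\notin U$, we have $h^2\not\ge h^0$. Take $P'=P(h^2)$.

If $P$ is origin-symmetric, apply the same argument in the subspace of vectors that take equal values at $v_i$ and $-v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Let $t<t^*$ and $L=K^{t^*}$. By \eqref{scale}, $(1+\varepsilon)L$ is a supersolution for $t\mu$ when $\varepsilon>0$ is small. So $L\subset\operatorname{int}K^t$. It suffices to find a solution $K$ for $t\mu$ with $L\not\subset\operatorname{int}K$.

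If $\mu$ is discrete, apply Lemma \ref{second} to $P=L$. In general, choose polytopes $P_j\in\Ko$ converging to $L$, origin-symmetric if $\mu$ is even. Lemma \ref{second} gives polytopes $P_j'$ such that
\[
P_j\not\subset P_j',\qquad\Sp(P_j',\cdot)=\frac t{t^*}\Sp(P_j,\cdot)\to t\mu\quad\text{weakly}.
\]
By Lemma \ref{bound}, a subsequence of $P_j'$ converges to a compact convex set $K\ni o$. Since $\varphi_n\le1$ and $p<1$,
\[
0<t|\mu|\le\lim_j\int h_{P_j'}^{1-p}\,dS(P_j',\cdot)=\int h_K^{1-p}\,dS(K,\cdot).
\]
If $K$ had empty interior, $h_K$ would vanish on the support of $S(K,\cdot)$, and the last integral would be zero. So $K\in\Kb$, and weak continuity shows that $K$ solves \eqref{P}. Finally, $L\subset\operatorname{int}K$ would force $P_j\subset P_j'$ for large $j$.
\end{proof}

\section{\bf Number of solutions for $1<p<n$}

Throughout this section $1<p<n$, and we use the notation of Section 4.

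\subsection{Exactly two solutions}

A solution $K$ for $t\mu$ is called \emph{stable} if $F_t(L)\le F_t(K)$ for all $L\in\Kb$ close to $K$. When we speak of the stability of $K_\tau$, we take $t=T(\tau)$.

\begin{lemma}\label{mono}
\begin{enumerate}
\item[(i)] The function $\g(K_\tau)$ is strictly decreasing. If $\tau_0$ is defined by $\g(K_{\tau_0})=1/2$, then $T$ is injective on $(0,\tau_0]$.
\item[(ii)] If $T$ is not strictly decreasing on an open interval, then $K_\tau$ is stable for some $\tau$ in that interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau<\tau'$, $s=I(K_\tau)$ and $s'=I(K_{\tau'})$. By \eqref{EL} we have $K_\tau\ne K_{\tau'}$. The maximizing properties of these two bodies give
\begin{equation}\label{slope}
\frac\tau p(s-s')<\log\g(K_\tau)-\log\g(K_{\tau'})<\frac{\tau'}p(s-s').
\end{equation}
So both $I(K_\tau)$ and $\g(K_\tau)$ are strictly decreasing.

The injectivity in (i) is the uniqueness theorem of \cite{Liu}, whose proof we recall. Let $K$ and $L$ be solutions for $t\mu$ of Gaussian volume at least $1/2$. By Ehrhard's inequality and the concavity of $\Phi$ on $[0,\infty)$, the function $\g$ is concave on the Minkowski segment from $K$ to $L$. Then $F_t$ is concave on this segment and has zero derivative at both ends, so it is constant. This forces $h_K=h_L$ $\mu$-a.e., and $K=L$ by \eqref{supp}.

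For (ii), define $G$ on an open interval by $G(I(K_\tau))=\g(K_\tau)$. Since $K_\tau$ maximizes $J_\tau$, we have $\g(L)\le G(I(L))$ whenever $I(L)$ lies in this interval. By \eqref{slope}, $G$ is differentiable and $pG'(I(K_\tau))=T(\tau)$. So the hypothesis says that $G$ is not strictly convex on the corresponding interval of values $s$. Then, for some $t$, the function $G(s)-ts/p$ has a local maximum at an interior point $s=I(K_\tau)$. It follows that $t=T(\tau)$. For $L$ near $K_\tau$ we get
\[
F_t(L)\le G(I(L))-\frac tpI(L)\le F_t(K_\tau).\qedhere
\]
\end{proof}

We next show that a stable solution cannot be thin in too many directions.

\begin{lemma}\label{ball}
A stable solution contains a point $x$ with $|x|^2\ge n-p$.
\end{lemma}

\begin{proof}
If $K$ is a solution for $t\mu$, then \eqref{var} and \eqref{scale} give
\[
\frac d{d\lambda}F_t(\lambda K)=\lambda^{p-1}\int_{\partial K}\langle x,\nu_K(x)\rangle\big(\lambda^{n-p}\varphi_n(\lambda x)-\varphi_n(x)\big)\,d\Hm(x).
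\]
If $\max_K|x|^2<n-p$, this is positive for $\lambda$ slightly larger than $1$.
\end{proof}

\begin{lemma}\label{thin}
Let $k=\lfloor p\rfloor+1$, so that $2\le k\le n$. There is $\delta=\delta(n,p)\in(0,1)$ such that an origin-symmetric solution $K$ is not stable if $K\cap E\subset\delta B$ for some $k$-dimensional subspace $E$.
\end{lemma}

\begin{proof}
Put $M=K\cap E$. We show that $F_t(K+\varepsilon M)>F_t(K)$ for small $\varepsilon>0$. For $y$ in the relative interior of the projection of $K$ onto $E^\perp$, let $K_y=\{u\in E:u+y\in K\}$. Since $K_{-y}=-K_y$, convexity gives
\begin{equation}\label{fibre}
\tfrac12\big(K_y+(-K_y)\big)\subset M .
\end{equation}
In particular, $K_y$ has diameter at most $2\delta$.

\smallskip
{\bf Step 1.} We first estimate the volume $v(\varepsilon)$ of $K_y+\varepsilon M$ in $E$. Consider the mixed volumes $V_j=V(K_y[j],M[k-j])$ in $E$. Since $M=-M$, the inclusion \eqref{fibre} gives $V_1\le V_0$. By the Aleksandrov--Fenchel inequality, $V_j^2\ge V_{j-1}V_{j+1}$; see \cite[Section 7.3]{Sch}. Hence $V_0\ge V_1\ge\dots\ge V_k$. Since $v'(\varepsilon)=k\sum_j\binom{k-1}j\varepsilon^jV_{k-1-j}$, we obtain
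\begin{equation}\label{AF}
v'(0)\ge k\,v(0),\qquad v'(\varepsilon)\ge\big(1+(k-1)\varepsilon\big)v'(0).
\end{equation}

\smallskip
{\bf Step 2.} We pass to the Gaussian volume $g_y(\varepsilon)=\gamma_k(K_y+\varepsilon M)$, for $0\le\varepsilon\le1$. Let $\rho=\rho_y=\delta+\max_{u\in K_y}|u|$, and let $w$ be the maximum of $\varphi_k$ on $K_y+M$. This set has diameter at most $4\delta$, and $\log\varphi_k$ is $\rho$-Lipschitz on it. So $\varphi_k\ge we^{-4\delta\rho}$ there. We have
\[
g_y'(\varepsilon)=\int h_M\,dS_{\gamma_k}(K_y+\varepsilon M,\cdot),\qquad v'(\varepsilon)=\int h_M\,dS(K_y+\varepsilon M,\cdot).
\]
We claim that
\begin{equation}\label{facets}
g_y'(\varepsilon)\ge e^{-\varepsilon\delta\rho}g_y'(0)+we^{-4\delta\rho}\big(v'(\varepsilon)-v'(0)\big).
\end{equation}
By approximation from inside, it is enough to prove this when $K_y$ and $M$ are polytopes with $o\in M$. Each facet of $K_y+\varepsilon M$ contains a translate, by a vector in $\varepsilon M$, of the face of $K_y$ with the same normal. The Gaussian area of this translate is at least $e^{-\varepsilon\delta\rho}$ times that of the face. On the rest of the facet we use $\varphi_k\ge we^{-4\delta\rho}$. Summing over the facets with the weights $h_M\ge0$ gives \eqref{facets}.

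Now $we^{-4\delta\rho}v'(0)\le g_y'(0)\le wv'(0)$ and $g_y(0)\le wv(0)$. Combining these bounds with \eqref{AF}, \eqref{facets} and $e^{-s}\ge1-s$, we find
\begin{equation}\label{gy}
\begin{aligned}
g_y'(0)&\ge k(1-4\delta\rho_y)\,g_y(0),\\
g_y'(\varepsilon)&\ge\big(1+(k-1)\varepsilon-4k\delta\rho_y\varepsilon\big)\,g_y'(0).
\end{aligned}
\end{equation}

\smallskip
{\bf Step 3.} We integrate over $y$. Put
\[
A=\int g_y'(0)\,d\gamma_{n-k}(y),\qquad A'=\int\rho_y\,g_y'(0)\,d\gamma_{n-k}(y).
\]
The coarea formula on $\partial K$ gives $A=\int h_M\,d\Sg(K,\cdot)$. Note that $\rho_y\le|x|+3$ for every $x\in y+K_y$. Also $\int_K|x|\,d\g\le\sqrt n\,\g(K)$, since the left side of \eqref{div} is non-negative. The first inequality in \eqref{gy} therefore yields
\[
A\ge k\big(1-4\delta(\sqrt n+3)\big)\g(K).
\]
Using the coarea formula again, then $h_M\le h_K$ and the divergence theorem, we get
\[
A'\le\int_{\partial K}(|x|+3)\langle x,\nu_K(x)\rangle\varphi_n\,d\Hm\le(n+1)(\sqrt n+3)\,\g(K).
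\]
Since $k>p$, we can fix $\delta=\delta(n,p)$ so small that $4k\delta A'<(k-p)A$.

The fibres of $K+\varepsilon M$ are $K_y+\varepsilon M$. So the second inequality in \eqref{gy} gives
\[
\g(K+\varepsilon M)\ge\g(K)+\varepsilon A+\frac{\varepsilon^2}2\big((k-1)A-4k\delta A'\big).
\]
On the other hand, \eqref{P} and $h_M\le h_K$ imply
\[
\frac tp\big(I(K+\varepsilon M)-I(K)\big)\le\varepsilon A+\frac{\varepsilon^2}2(p-1)A+O(\varepsilon^3).
\]
Subtracting the two estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
We normalize $|\mu|=1$ and count the roots of $T(\tau)=t$ for small $t$. The constants below depend only on $n$ and $p$. Taking $R$ in \eqref{large} with $\g(RB)=3/4$, we see that $\tau_0\ge c_1>0$. Hence $T(\tau_0)\ge c_1/2$.

Suppose that $\tau\ge\tau_0$ and that $K_\tau$ is stable. We claim that there are orthonormal vectors $e_1,\dots,e_l$, with $n-l\le p$, such that $\delta_1e_i\in K_\tau$ for all $i$, where $\delta_1=\delta_1(n,p)\in(0,1]$. If $p\ge n-1$, this holds with $l=1$ by Lemma \ref{ball}. If $\mu$ is even, then $K_\tau$ is origin-symmetric. John's theorem gives a centered ellipsoid $\mathcal E$ with $\mathcal E\subset K_\tau\subset\sqrt n\,\mathcal E$. By Lemma \ref{thin}, its $k$-th smallest semi-axis exceeds $\delta/\sqrt n$. So the claim holds with $l=n-k+1$.

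Complete $e_1,\dots,e_l$ to an orthonormal basis, and put $r=\tau^{-1/p}\le c_1^{-1/p}$. We have $K_\tau\subset nrQ$ by \eqref{small}, and $B\subset Q$ because $|\mu|=1$. Thus $rQ\cap B$ contains the simplex with vertices $o$, $\delta_1e_i/n$ for $i\le l$, and $\min\{r,1\}e_i$ for $i>l$. By Lemma \ref{compare},
\[
T(\tau)\ge c_2\,r^{-p}\min\{r,1\}^{n-l}\ge c_3>0 .
\]

Put $c=\min\{c_1/2,c_3\}$. By Lemma \ref{mono}(ii), $T$ is strictly decreasing on each component of the open set $\{\tau>\tau_0:T(\tau)<c\}$. No component can have a finite right endpoint, since $T$ would equal $c$ there. As $T(\tau_0)\ge c$ and $T\to0$ at infinity, the set is a half-line on which $T$ decreases from $c$ to $0$. So each $t<c$ is attained exactly once on $(\tau_0,\infty)$. It is also attained exactly once on $(0,\tau_0]$, by Lemma \ref{mono}(i).
\end{proof}

\subsection{Arbitrarily many solutions}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
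Let $d=n-1>p$, and write $x=(y,z)\in\R^d\times\R$. The constants in this proof, including those implied by $\asymp$, depend only on $n$, $p$ and $N$. Put
\[
\alpha=\frac pd\in(0,1),\qquad\beta=\frac12\min\{\alpha,1-\alpha\},\qquad\kappa=\frac{d\beta}2 .
\]
For a large parameter $\ell>1$, define $\sigma\in(0,1)$ by $\sigma^{d-p}=\ell^{-\kappa}$. Let $b=\ell^{N+1}$, and let
\[
r_j=\ell^{-j},\qquad a_j=\sigma r_j^{\alpha-1},\qquad\xi_j=\sigma r_j^{\alpha}\qquad(0\le j\le N).
\]
Let $W$ consist of the vector $e_n/b$ and the vectors $(\pm e_i-\xi_je_n)/a_j$, where $1\le i\le d$ and $0\le j\le N$. Define the discrete measure
\[
\mu=\sum_{w\in W}|w|^p\,\delta_{w/|w|}.
\]
Since $a_j\ge a_0=\sigma$ and $\xi_j\le1$, we have $|\mu|\asymp\sigma^{-p}$. The set
\[
P=\{x:\langle x,w\rangle\le1\text{ for all }w\in W\}=\big\{|y|_\infty\le\min_j(a_j+\xi_jz),\ z\le b\big\}
\]
is bounded, so $\mu$ is admissible. Moreover $\int\langle x,v\rangle_+^p\,d\mu=\sum_w\langle x,w\rangle_+^p$. Hence $Q\subset P\subset(\#W)^{1/p}Q$, and $\g(rQ)\asymp\g(rP)$.

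For $\ell^{-N-1}\le r\le1$, put
\[
\theta(r)=\min_j(ra_j+\xi_j)=\sigma r^\alpha\min_j\big((r/r_j)^{1-\alpha}+(r_j/r)^\alpha\big).
\]
Then $\theta\le2$ and $rb\ge1$, and
\[
[-\tfrac\theta2,\tfrac\theta2]^d\times[\tfrac12,1]\subset rP\subset\big\{|y|_\infty\le\theta\max\{1,|z|\}\big\}.
\]
Thus $\g(rP)\asymp\theta(r)^d$. Since $\alpha d=p$, Lemma \ref{compare} gives
\[
|\mu|\,T(r^{-p})\asymp\ell^{-\kappa}\min_j\big((r/r_j)^{1-\alpha}+(r_j/r)^\alpha\big)^d .
\]
At $r=r_i$ the minimum is at most $2^d$. At $r=r_i\ell^{-1/2}$, every ratio $r/r_j$ lies outside $(\ell^{-1/2},\ell^{1/2})$, so the minimum is at least $\ell^{d\beta}=\ell^{2\kappa}$. For $\ell$ large we therefore have
\begin{equation}\label{osc}
|\mu|\,T(\ell^{pi})<m<|\mu|\,T(\ell^{pi+p/2})\qquad(0\le i\le N).
\end{equation}

Since $\mu$ is discrete, all the bodies $K_\tau$ belong to $\Ko$. Let $\mu'$ be a measure with smooth positive density and $|\mu'|=|\mu|$ that is weakly close to $\mu$. By the continuity in Lemma \ref{curve}, the inequalities \eqref{osc} persist for $\mu'$, and its bodies $K_\tau$ belong to $\Ko$ for $1\le\tau\le\ell^{p(N+1)}$. For $\mu'$, the equation $T(\tau)=m/|\mu|$ then has a root in each of the disjoint intervals $(\ell^{pi},\ell^{pi+p/2})$. These roots give $N+1$ proper solutions for $m\mu'/|\mu|$, with different Gaussian volumes. They are smooth by the regularity result recalled in Section 2.
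\end{proof}

\section{\bf Infinitely many solutions for $p<1$}

We construct a measure with infinitely many atoms and, for each atom, a solution whose corresponding facet passes close to the origin.

\begin{proof}[Proof of Theorem \ref{T4}]
Choose distinct unit vectors $v_1,v_2,\dots$, not contained in a closed hemisphere, none of which is a limit of the others. Put
\[
d_i=\min\Big\{1,\inf_{k\ne i}\big(1-\langle v_i,v_k\rangle\big)\Big\}>0,\qquad s_i=\omega_{n-1}d_i^{n-1}\min_{3B}\varphi_n .
\]
Let $\mu=\sum_i\mu_i\delta_{v_i}$, where $0<\mu_i\le2^{-i}s_i(d_i/2)^{1-p}$. This measure is admissible, and $t\mu$ has the same form for $0<t\le1$. So it suffices to find infinitely many proper solutions for $\mu$.

Fix $j$. Let $N\ge j$ be so large that $v_1,\dots,v_N$ are not contained in a closed hemisphere, and use the notation $P(h)$, $\Psi_i(h)$ of Section 5.2. For $0<a\le1$, define $g(a)\in(0,\infty)^N$ by
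\[
g_i(a)=1-(1-a)\langle v_i,v_j\rangle .
\]
Then $g_j(a)=a$, and $g_i(a)\ge d_i$ for $i\ne j$. The polytope $P(g(a))$ is the translate of $P(1,\dots,1)$ by $-(1-a)v_j$, so it contains $aB$. The $i$-th facet of $P(1,\dots,1)$ contains the disc $v_i+(d_iB\cap v_i^\perp)$, and the translate of this disc lies in $3B$. Hence $\Psi_i(g(a))\ge s_ig_i(a)^{1-p}$, and so
\begin{equation}\label{start}
\Psi_i(g(a))>\mu_i\quad(i\ne j),\qquad\Psi_j(g(d_j/2))>\mu_j .
\end{equation}

By property (b), the set
\[
\mathcal C=\{h\in(0,\infty)^N:\Psi_i(h)\ge\mu_i\text{ for all }i\ne j\}
\]
is convex. Its slice $\{h_j=a\}$ contains $g(a)$. By (a) and (c), this slice is compact and closed under coordinatewise maxima. It therefore has a largest element $h(a)\ge g(a)$. We have $\Psi_i(h(a))=\mu_i$ for all $i\ne j$, since otherwise the $i$-th coordinate could be increased. As $\mathcal C$ is convex, each coordinate of $h(a)$ is concave in $a$, and hence continuous on $(0,1)$.

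By (c), $\Psi_j(h(a))\le a^{1-p}\varphi(0)$. By (a) and \eqref{start}, $\Psi_j(h(d_j/2))>\mu_j$. So $\Psi_j(h(a))=\mu_j$ for some $a\in[\alpha_j,d_j/2]$, where $\alpha_j=(\mu_j/\varphi(0))^{1/(1-p)}$. The polytope $P_N=P(h(a))$ satisfies
\begin{gather*}
\Sp(P_N,\cdot)=\sum_{i\le N}\mu_i\delta_{v_i},\qquad\alpha_jB\subset P_N,\\
h_{P_N}(v_j)\le d_j/2,\qquad h_{P_N}(v_i)\ge d_i\quad(i\le N,\ i\ne j).
\end{gather*}
Let $N\to\infty$. By Lemma \ref{bound}, a subsequence of $P_N$ converges to a proper solution $K_j$ for $\mu$. It satisfies $h_{K_j}(v_j)\le d_j/2$ and $h_{K_j}(v_i)\ge d_i$ for all $i\ne j$. The bodies $K_1,K_2,\dots$ are therefore pairwise different.
\end{proof}

\end{document}
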